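# An Ohsawa–Takegoshi theorem on compact non-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove the Ohsawa–Takegoshi extension theorem, for arbitrary singular metrics and with the optimal constant, on all compact complex surfaces, all compact pluriclosed threefolds, and all compact pluriclosed $n$-folds of algebraic dimension at least $n-2$. Without the pluriclosed hypothesis the statement is false in every dimension $n\ge3$. On an arbitrary compact pluriclosed manifold we obtain the extension theorem for the operator $\bar\partial-i\partial\omega\wedge$. Whether the torsion term can always be removed is left open.*

## §0 Introduction

Let $X$ be a compact connected complex manifold of dimension $n$. Let $Z\ne\emptyset$ be a smooth hypersurface, cut out transversally by a section $s$ of a line bundle $E$ with a smooth hermitian metric. Let $(L,h=e^{-\varphi})$ be a line bundle with a possibly singular metric. Throughout we assume that, for some smooth function $\alpha\ge1$:

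- **(H1)** $\Theta_h(L)\ge0$;
- **(H2)** $\Theta_h(L)\ge\alpha^{-1}\Theta(E)$;
- **(H3)** $t:=-\log|s|^2\ge\alpha$, and $\varphi\not\equiv-\infty$ on each component of $Z$.

Here $\Theta_h(L)=i\partial\bar\partial\varphi$. For an $L$-valued $(p,0)$-form $u$ on a $p$-dimensional manifold we write $|u|_h^2=i^{p^2}u\wedge\bar u\,e^{-\varphi}$. We fix
$$u\in H^0(Z,K_Z+L),\qquad \|u\|^2:=\int_Z|u|_h^2<\infty .$$
Put $C_\alpha=4\pi/\alpha$ if $\alpha$ is constant, and $C_\alpha=9\pi$ otherwise.

For $X$ Kähler, Yi [21] extended $u$ to $X$ with an estimate of Ohsawa–Takegoshi type [15], under two further assumptions on the singularities of $h$. The work of Cao [5] and Zhou–Zhu [22], [23], together with the strong openness theorem of Guan–Zhou [13], removed these assumptions. It also carried the optimal constants of Błocki [4] and Guan–Zhou [12] over to the Kähler setting. More recently Qing–Zhou–Zhu [16] treated cohomology classes, and Li–Păun–Wang–Zhou [14] proved the invariance of plurigenera which motivated [21].

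All these results require a Kähler metric, and this is the hypothesis that we weaken. A hermitian metric $\omega$ is *pluriclosed* if $\partial\bar\partial\omega=0$, and a manifold is pluriclosed if it carries such a metric. Every compact complex surface is pluriclosed [11].

**0.1 Theorem.** *Assume one of the following.*

*(a) $n\le2$.*

*(b) $n=3$ and $X$ is pluriclosed.*

*(c) Some smooth pluriclosed modification $X'$ of $X$ has a surjective holomorphic map with connected fibres onto a compact Kähler manifold, possibly a point, whose fibres over a non-empty Zariski open set are Kähler or of dimension at most two.*

*(d) $X$ is pluriclosed and, on a set of positive measure, the kernels of $\partial t$, of $\Theta(E)$ and of the absolutely continuous part of $\Theta_h(L)$ intersect in dimension at most one.*

*Then there is $U\in H^0(X,K_X+Z+L)$ with $U|_Z=u\wedge ds$ and*
$$\int_X\frac{|U|^2e^{-\varphi-\varphi_E}}{|s|^2\log^2|s|^2}\le C_\alpha\int_Z|u|^2_h .$$

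Case (c) contains the Kähler case. It also contains every pluriclosed $X$ of algebraic dimension $a(X)\ge n-2$. Indeed, the algebraic reduction [19] becomes holomorphic after blowing up smooth centres. Each blow-up is pluriclosed, since the pull-back of the metric becomes positive after adding a suitable closed form.

The constant $4\pi/\alpha$ is optimal. The word "pluriclosed" cannot be deleted from (b) or (c), so the bound on the dimension in (a) is optimal too (§F).

The main step holds in all dimensions with no further assumption.

**0.2 Theorem.** *Let $\omega$ be a pluriclosed metric on $X$. There are smooth $(E+L)$-valued forms $U_k$ of type $(n-2k,0)$, $k\ge0$, such that $U_0|_Z=u\wedge ds$ and*
$$\bar\partial U_k=i\,\partial\omega\wedge U_{k+1},\qquad \sum_k\int_X\frac{|U_k|^2_{\omega,h}}{|s|^2\log^2|s|^2}\,dV_\omega\le C_\alpha\|u\|^2 .$$

Let us explain the difficulty. For a non-Kähler metric, the Bochner–Kodaira formula on $(n,1)$-forms contains torsion terms with no definite sign, and a semipositive curvature cannot absorb them. We work instead with forms of all types $(p,0)$ at once. For a pluriclosed metric the torsion terms then cancel, and we can solve a Dirac equation with the same estimate as in the Kähler case. The same identity, applied to the solution, gives the equations of Theorem 0.2 and strong restrictions on the $U_k$ with $k\ge1$. In cases (a)–(d) we show that these components vanish or can be eliminated without increasing the norm.

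The twisted differential and the pairing of §C come from Cavalcanti's Hodge theory of pluriclosed manifolds [6]; Dirac operators on these manifolds go back to Bismut [3]. The integration by parts is modelled on Siu's $\partial\bar\partial$-Bochner method [17], used for extension problems by Berndtsson [2]. The approximation with an error term follows [9] and [21]. Local extensions depending on the cut-off parameter are an idea of [22], and our auxiliary functions for constant $\alpha$ solve the differential equations of [12].

## §A Regularization and complete metrics

Let $\mu:X'\to X$ be a smooth modification with a pluriclosed metric $\omega$. We put $Z'=\mu^{-1}(Z)$ and omit $\mu^*$ from the notation.

**Theorem** ([8, Theorem 6.1]; see also [23, Theorem 2.2]). *On a compact hermitian manifold, let $e^{-\varphi}$ be a singular metric whose curvature dominates each of finitely many continuous forms $\gamma$. There are quasi-psh weights $\varphi_\nu$ decreasing to $\varphi$, smooth outside proper analytic sets $Y_\nu$, and numbers $c_\nu\to0$, such that $\Theta_\nu:=i\partial\bar\partial\varphi_\nu\ge\gamma-c_\nu\omega$ for each $\gamma$.*

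We apply this on $X'$ to (H1) and (H2). Convex combinations give
$$\Theta_\nu\ge b\,\Theta(E)-c_\nu\omega\quad\text{on }X'\setminus Y_\nu,\qquad\text{for every function }0\le b\le1/\alpha. \tag{1}$$

Given a proper analytic set $Y\subset X'$, choose a quasi-psh function $\psi\le-1$, smooth off $Y$ and with logarithmic poles along $Y$ [7]. For $\varrho=-\log(-\psi)$ we have $C\omega+i\partial\bar\partial\varrho\ge i\partial\varrho\wedge\bar\partial\varrho$ for some $C$. Hence, for any pluriclosed metric $\omega'$ on $X'$, the metrics
$$\omega'+l^{-1}(C\omega+i\partial\bar\partial\varrho),\qquad l\ge1, \tag{2}$$
are pluriclosed and complete on $X'\setminus Y$, and they decrease to $\omega'$.

We use two more standard facts [7]. When the metric increases, the density $|\cdot|^2dV$ increases on $(p,0)$-forms and decreases on $(n,1)$-forms. An equation $\bar\partial v=f$ with $v\in L^2_{\rm loc}$ and $f\in L^1_{\rm loc}$ extends across proper analytic sets.

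## §B Smooth extensions near $Z$

Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_T=\chi(t-T)$ and $\chi'_T=\chi'(t-T)$. A *local extension* is a holomorphic section $F$ of $K_X+E+L$, on an open subset of $X$, which equals $u\wedge ds$ along $Z$.

**Lemma B.** *For large $T$ there are smooth $L$-valued $(n,0)$-forms $W_T$ on $X\setminus Z$ such that $W_T-F/s$ is smooth for every local extension $F$ and, as $T\to\infty$:*

*(i) $t^{-1}\chi_TW_T\to0$ in $L^2$, for a smooth metric on $L$;*

*(ii) $\int_X\chi'_T|W_T|_h^2\to2\pi\|u\|^2$;*

*(iii) $g_T:=\chi_T\bar\partial W_T\to0$ in $L^2$, for the metric $h$.*

*Proof.* Cover $Z$ by finitely many polydiscs $O_i$ with coordinates $(z_1,z')$, on which the bundles are trivial, $s=z_1$ and $\varphi\le0$. By strong openness [13], we may assume that $|u|^2e^{-(1+\varepsilon_0)\varphi}$ is integrable on each $Z\cap O_i$, for some $\varepsilon_0>0$.

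Put $r=e^{-T/2}$ and $z_1=r\zeta$. We use the Stein case of the extension theorem [9, Theorem 4.1], for the section $\zeta$ with squared norm $e^{-2}|\zeta|^2/(1+|\zeta|^2)$; psh weights are allowed by convolution. It gives local extensions $F_i=F_{i,T}$ on $O_i$ with
$$\int\frac{|F_i|^2e^{-(1+\varepsilon_0)\varphi}}{|\zeta|^2(1+|\zeta|^2)\,\ell^2}\,d\lambda(\zeta,z')\le C,\qquad \ell=2+\log(1+|\zeta|^{-2}), \tag{3}$$
where $C$ does not depend on $T$.

Thus the functions $F_i(r\zeta,z')$ form a normal family. Any limit is entire in $\zeta$ and square integrable against $|\zeta|^{-4}$ near infinity, so it does not depend on $\zeta$. Hence $F_i(r\zeta,z')\to u(z')$ locally uniformly.

Let $(\vartheta_i)$ be a partition of unity near $Z$, compactly supported in the $O_i$, and put $W_T=\sum\vartheta_iF_i/s$. On $\{t\ge T\}$ the variable $\zeta$ stays bounded, and $sW_T\to u(z')$ uniformly on the support of each $\vartheta_i$. Since $|s|^{-2}t^{-2}$ is integrable, (i) follows.

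The positive part of $\varphi(r\zeta,z')-\varphi(0,z')$ tends to $0$ in $L^1_{\rm loc}$, by upper semicontinuity and dominated convergence. The integral of this difference over a disc $|\zeta|<R$ is non-negative. So the difference tends to $0$ in $L^1_{\rm loc}$. By (3), the functions $|sW_T|^2e^{-\varphi}$ are bounded in $L^{1+\varepsilon_0}(d\lambda(\zeta,z'))$ on $\{t\ge T\}$. Vitali's theorem now gives (ii), because $\int\chi'(c-\log|\zeta|^2)\,|\zeta|^{-2}\,i\,d\zeta\wedge d\bar\zeta=2\pi$ for all $c$.

Near $Z\cap O_i$ we have $\bar\partial W_T=\sum_j\bar\partial\vartheta_j\wedge(F_j-F_i)/s$. The holomorphic function $q=(F_j-F_i)/\zeta$ tends to $0$ locally uniformly in $(\zeta,z')$, by the maximum principle. On compact sets in these variables,
$$\int|q|^2e^{-\varphi}\le\Big(\int|q|^2e^{-(1+\varepsilon_0)\varphi}\ell^{-2}\Big)^{\frac1{1+\varepsilon_0}}\Big(\int|q|^2\ell^{2/\varepsilon_0}\Big)^{\frac{\varepsilon_0}{1+\varepsilon_0}}.$$
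The first factor is bounded by (3) and the second tends to $0$. This proves (iii). ∎

The form
$$f_T:=\chi'_T\,\bar\partial t\wedge W_T+g_T \tag{4}$$
is locally equal to $\bar\partial(\chi_TW_T-F/s)$. It is therefore a smooth $\bar\partial$-closed $(n,1)$-form on all of $X$.

## §C A Bochner identity with torsion

Let $(M,\omega)$ be a pluriclosed manifold of dimension $n$, not necessarily compact. In this section $L$ has a smooth metric, with Chern connection $\nabla=\nabla'+\bar\partial$ and curvature $\Theta=i\nabla^2$.

Write $\omega=i\sum e_j\wedge\bar e_j$ with $(e_j)$ orthonormal, and let $\iota_j$ be the adjoint of $e_j\wedge$. Put $\Lambda^{*,q}=\bigoplus_p\Lambda^{p,q}T_M^*\otimes L$. For $\Phi=\sum\bar e_j\wedge\Phi_j\in\Lambda^{*,1}$ set
$$|\Phi|^2=\sum|\Phi_j|^2,\qquad\operatorname{tr}\Phi=\sum\iota_j\Phi_j\in\Lambda^{*,0}.$$
For a section $\Gamma$ of $\Lambda^{*,0}$ we define
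$$\delta\Gamma=\bar\partial\Gamma-i\,\partial\omega\wedge\Gamma,\qquad D\Gamma=\nabla'\Gamma-\operatorname{tr}\delta\Gamma .$$
For a real form $\gamma=i\sum\gamma_j\,e_j\wedge\bar e_j$, put $R_\gamma(\Gamma)=\sum\gamma_j|e_j\wedge\Gamma|^2$. This expression is linear and increasing in $\gamma$. Moreover $R_\omega(\Gamma)\le n|\Gamma|^2$ and $R_{ia\wedge\bar a}(\Gamma)=|a\wedge\Gamma|^2$.

**Lemma C.** *The operator $D$ is formally self-adjoint. For every smooth compactly supported $\Gamma$ and every smooth $\bar\partial$-closed $L$-valued $(n,1)$-form $f\in L^2$,*
$$\|D\Gamma+\operatorname{tr}f\|^2=\|\delta\Gamma-f\|^2+\int_MR_\Theta(\Gamma)\,dV . \tag{5}$$

*Proof.* Let $B\mapsto B^\dagger$ be conjugation followed by reversal of the order of the factors. Put $\varpi=-i\omega=\sum e_j\wedge\bar e_j$, so that $\varpi^\dagger=\varpi$. Using the metric of $L$, define a hermitian pairing on forms of all types by
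$$[A,B]\,dV=i^n\big(A\wedge B^\dagger\wedge e^{\varpi}\big)_{n,n}.$$
Since $e^\varpi=\prod(1+e_j\wedge\bar e_j)$, this is the usual inner product on $\Lambda^{*,0}$. For a scalar form $a$ of odd degree,
$$[a\wedge A,B]=-[A,a^\dagger\wedge B]. \tag{6}$$
From (6) we get $[\Phi,\Gamma]=-\langle\operatorname{tr}\Phi,\Gamma\rangle$ and
$$[\Phi,\Phi]=-\sum_{j,k}\langle e_k\wedge\Phi_j,e_j\wedge\Phi_k\rangle=|\operatorname{tr}\Phi|^2-|\Phi|^2 .$$
Therefore
$$[\Gamma+\Phi,\Gamma+\Phi]=|\Gamma-\operatorname{tr}\Phi|^2-|\Phi|^2,\qquad\Gamma\in\Lambda^{*,0},\ \Phi\in\Lambda^{*,1}. \tag{7}$$

If $A$ or $B$ has compact support, Stokes' formula for $A\wedge B^\dagger\wedge e^\varpi$ reads
$$\int\big([\nabla A,B]-[A,\nabla B]+[d\varpi\wedge A,B]\big)\,dV=0 .$$
We have $(\bar\partial\varpi)^\dagger=\partial\varpi$. By (6), the operator $\mathfrak d=\nabla+\partial\varpi\wedge$ thus satisfies $\int[\mathfrak dA,B]=\int[A,\mathfrak dB]$. Since $\mathfrak d\Gamma=\nabla'\Gamma+\delta\Gamma$, we have $[\mathfrak d\Gamma,\Gamma']=\langle D\Gamma,\Gamma'\rangle$. This proves the first assertion.

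The pluriclosed condition gives $\mathfrak d^2=\nabla^2+\bar\partial\partial\varpi\wedge=-i\Theta\wedge$. Hence $[\mathfrak d^2\Gamma,\Gamma]=R_\Theta(\Gamma)$ by (6). For reasons of type, $\mathfrak df=\bar\partial f=0$ and $[f,f]=0$. It follows that
$$\int[\mathfrak d\Gamma-f,\mathfrak d\Gamma-f]\,dV=\int R_\Theta(\Gamma)\,dV .$$
Applying (7) to $\nabla'\Gamma+(\delta\Gamma-f)$ gives (5). ∎

We need two consequences. First take $f=0$ and multiply the metric of $L$ by a smooth function $\eta>0$. Then $D$ becomes $D+\eta^{-1}\partial\eta\wedge$, and $\Theta$ becomes $\Theta-i\partial\bar\partial\log\eta$. The terms $\eta^{-1}|\partial\eta\wedge\Gamma|^2$ on the two sides cancel, and we obtain the twisted inequality
$$\int\big(\eta|D\Gamma|^2+2|D\Gamma|\,|\partial\eta\wedge\Gamma|\big)\,dV\ge\int R_{\eta\Theta-i\partial\bar\partial\eta}(\Gamma)\,dV. \tag{8}$$

Next suppose that $\omega$ is complete and that $\Theta\ge P-c\,\omega$, with $P\ge0$ continuous and $c\ge0$ constant. Cut-off functions and Friedrichs' lemma show that compactly supported smooth forms are dense for the graph norm of $D$. So for every $V\in L^2$ with $DV\in L^2$,
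$$\|\delta V-f\|^2+\int R_P(V)\,dV\le\|DV+\operatorname{tr}f\|^2+nc\|V\|^2 . \tag{9}$$

## §D Solving the equation

We return to the setting of §A. Theorem 0.2 is the case $X'=X$, $U_k=s\Psi_k$ of the following statement.

**Proposition D.** *Let $\theta$ be a smooth closed semipositive $(1,1)$-form on $X'$. There is an $L$-valued form $\Psi=\sum_{k\ge0}\Psi_k$ on $X'\setminus Z'$, with $\Psi_k$ of type $(n-2k,0)$, having the following properties.*

*(i) For each local extension $F$ on $O\subset X$, the form $\Psi-F/s$ is smooth and $\delta$-closed on $\mu^{-1}(O)$.*

*(ii) $\int_{X'}t^{-2}|\Psi|^2_{\omega,h}\,dV_\omega\le C_\alpha\|u\|^2$.*

*(iii) $\partial t\wedge\Psi=0$ and $\theta\wedge\Psi=0$.*

*(iv) Let $G$ be a holomorphic $L$-valued $n$-form on an open subset of $X'\setminus Z'$, with $|G|_h^2$ locally integrable. For $k\ge1$ and every test form $a$ of type $(2k-1,0)$ on this set,*
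$$\int\partial a\wedge\Psi_k\wedge\bar G\,e^{-\varphi}=0 .$$

*Proof.* **Step 1: auxiliary functions.** We need smooth functions $\eta>0$, $\lambda\ge0$, $\kappa\ge0$ of $y\ge\min\alpha$ such that, with $m=\eta'-\eta\kappa'$,
$$\eta'\ge0,\qquad\kappa'<0<\kappa'',\qquad\eta\kappa''-\eta''\ge0,\qquad\eta'^2\le\lambda(\eta\kappa''-\eta''),$$
$$\lim_{y\to\infty}m=1,\qquad\alpha(x)m(y)\le\eta(y)\ \text{ for }y\ge\alpha(x),\qquad 2\pi e^\kappa(\eta+\lambda)\le C_\alpha y^2 .$$
For general $\alpha$, take $\eta=y+1$, $\kappa=1/(2y)$ and $\lambda=y^3/(y+1)$. Then $ym\le\eta$ and $e^\kappa(\eta+\lambda)\le\frac52\sqrt e\,y^2$.

For constant $\alpha$, put $S=2y/\alpha-1-\log(y/\alpha)$ and take
$$\eta=S/S',\qquad\kappa=-\log(\alpha S'/2),\qquad\lambda=-\eta'/\kappa'.$$
Then $m=1$, $\eta(\alpha)=\alpha$, and $\eta'=1-S/(yS')^2\ge0$. Moreover $\eta\kappa''-\eta''=-\eta'\kappa'$ and $e^\kappa(\eta+\lambda)=2y^2/\alpha$.

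For $T\ge\max\alpha$ put $\tau=\int_0^t(1-\chi(y-T))\,dy$. This function is smooth on $X'$ and satisfies $\min(t,T)\le\tau\le t$ and
$$i\partial\bar\partial\tau=(1-\chi_T)\Theta(E)-\chi'_T\,i\partial t\wedge\bar\partial t.$$
From now on $\eta,\kappa,\lambda,m$ and their derivatives are evaluated at $\tau$.

Put $\varepsilon=\|g_T\|_{\omega,h}+1/T$. This tends to $0$ by Lemma B, since $\omega$ dominates the pull-back of a metric on $X$. Choose $\nu\ge T$ with $nc_\nu\sup(\eta+\lambda)\le\varepsilon$. Give $L$ the metric $\tilde h=e^{-\varphi_\nu-\kappa}\le h$, with curvature $\tilde\Theta$. Since $0\le-\kappa'\le m/\eta\le1/\alpha$, inequality (1) yields
$$\tilde\Theta\ge\kappa''\,i\partial\tau\wedge\bar\partial\tau-c_\nu\omega, \tag{10}$$
$$\eta\tilde\Theta-i\partial\bar\partial\eta\ge m\chi'_T\,i\partial t\wedge\bar\partial t+(\eta\kappa''-\eta'')\,i\partial\tau\wedge\bar\partial\tau-c_\nu\eta\,\omega . \tag{11}$$

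**Step 2: an approximate solution.** Put $\omega_T=\omega+\varepsilon^{-1/2}\theta$. We work on $X'\setminus Y_\nu$ with $\tilde h$ and with one of the complete metrics (2) attached to $\omega_T$. By (8) and (11), every test form $\Gamma$ satisfies
$$\int m\chi'_T|\partial t\wedge\Gamma|^2\le\int(\eta+\lambda)|D\Gamma|^2+\varepsilon\|\Gamma\|^2 .$$
We have $\langle\operatorname{tr}(\bar\partial t\wedge W_T),\Gamma\rangle=\langle W_T,\partial t\wedge\Gamma\rangle$ and $|\operatorname{tr}g_T|=|g_T|$. So (4) and the Cauchy–Schwarz inequality give
$$\Big|\int\langle\operatorname{tr}f_T,\Gamma\rangle\Big|^2\le A_T\Big(\int(\eta+\lambda)|D\Gamma|^2+2\varepsilon\|\Gamma\|^2\Big),\qquad A_T=\int\frac{\chi'_T}{m}|W_T|_h^2+\varepsilon .$$
By Lemma B, $A_T\to2\pi\|u\|^2$.

The operator $D$ is formally self-adjoint and changes the parity of the degree. The Hahn–Banach theorem therefore gives forms $V=\sum V_k$, with $V_k$ of type $(n-2k,0)$, and $w$ such that
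$$DV+\operatorname{tr}f_T=w,\qquad\int\frac{|V|^2}{\eta+\lambda}+\frac{\|w\|^2}{2\varepsilon}\le A_T . \tag{12}$$
Now apply (9) and (10) to $V$. We get
$$\|\delta V-f_T\|^2+\int\kappa''|\partial\tau\wedge V|^2\le\|w\|^2+nc_\nu\|V\|^2\le2\varepsilon A_T . \tag{13}$$
In particular $\nabla'V=w+\operatorname{tr}(\delta V-f_T)$ has norm $O(\sqrt\varepsilon)$.

Let $a$ and $G$ be as in (iv). The form $a\wedge V_k\wedge\bar G\,\tilde h$ is integrable, and so is its differential $(\partial a\wedge V_k-a\wedge\nabla'V_k)\wedge\bar G\,\tilde h$. By completeness the integral of the differential is zero. Hence
$$\Big|\int\partial a\wedge V_k\wedge\bar G\,e^{-\varphi_\nu-\kappa}\Big|\le C(a,G)\sqrt\varepsilon . \tag{14}$$
The constant does not depend on $l$ or $T$, because the complete metric dominates $\omega$ and $\tilde h\le h$.

**Step 3: limits.** Let $l\to\infty$ in (2). By monotonicity the forms $V$ are bounded in $L^2(\omega_T,\tilde h)$. The metrics converge smoothly on $X'\setminus Y_\nu$. So a weak limit $V^T$ satisfies the bounds on $V$ in (12)–(14), now for $\omega_T$.

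The operator $\delta$ is the same for $\omega_T$ and $\omega$. Diagonalizing $\theta$, we see that
$$|\Phi|^2_\omega dV_\omega\le(1+C\varepsilon^{-1/2})|\Phi|^2_{\omega_T}dV_{\omega_T},\qquad\big(|\Gamma|^2_\omega+\varepsilon^{-1/2}R_\theta(\Gamma)\big)dV_\omega\le|\Gamma|^2_{\omega_T}dV_{\omega_T}.$$
By (13), $\delta V^T-f_T\to0$ in $L^2(X')$; here we use the fact that the equation extends across $Y_\nu$. By (12) and $\tau\le t$,
$$\int t^{-2}\big(|V^T|^2_\omega+\varepsilon^{-1/2}R_\theta(V^T)\big)e^{-\varphi_\nu}dV_\omega\le\frac{C_\alpha}{2\pi}A_T . \tag{15}$$
Along a subsequence, $-V^T$ converges to a form $\Psi$, weakly in $L^2(t^{-2}e^{-\varphi_{\nu_0}})$ for every fixed $\nu_0$. Monotone convergence gives (ii), while (13) and (15) give (iii).

Since $t\in L^2(X')$, the convergence also holds in the sense of distributions. On $\mu^{-1}(O)$ we have
$$\delta(\chi_TW_T-F/s-V^T)=f_T-\delta V^T\longrightarrow0,$$
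and $\chi_TW_T\to0$ by Lemma B(i). Hence $\delta(\Psi-F/s)=0$. Smoothness follows from the ellipticity of $\bar\partial$ on $(p,0)$-forms, starting from the component of lowest degree. This proves (i).

Finally, on the support of $a$, the forms $V^Te^{-\varphi_\nu/2}$ are bounded in $L^2$. They converge weakly to $-\Psi e^{-\varphi/2}$, as one sees by testing against $e^{\varphi/2}$ times bounded forms. Also $Ge^{-\varphi_\nu/2}\to Ge^{-\varphi/2}$ strongly. So (14) gives (iv) with the extra factor $e^{-\kappa(t)}$. We remove this factor by replacing $a$ with $e^{\kappa(t)}a$ and using $\partial t\wedge\Psi=0$. ∎

## §E End of the proof

If $\Psi_1=0$, then $\Psi_0-F/s$ is a holomorphic $n$-form on $\mu^{-1}(O)$, so it descends to $O$. In this case $U=s\Psi_0$ satisfies Theorem 0.1.

We will use the following known criterion.

**Lemma E.** *Let $\omega$ be a pluriclosed metric on a compact surface. If $\partial\omega$ is $\bar\partial$-exact or $d$-exact, then the surface is Kähler.*

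Indeed, the Frölicher spectral sequence of a surface degenerates at $E_1$ [1, Chapter IV], so in both cases $\partial\omega=-\bar\partial\sigma$ with $\sigma$ of type $(2,0)$. Then $\omega+\sigma+\bar\sigma$ is closed and has positive $(1,1)$-part. A compact surface with such a form is Kähler [18, Proposition 1.6].

### Case (d)

Take $X'=X$ and $\theta=0$. Suppose that $\Psi_1\ne0$, and let $v=\Psi_k$ be the last non-zero component. It is holomorphic on $X$, of degree at most $n-2$. From $\partial t\wedge v=0$ we get $\Theta(E)\wedge v=0$.

Outside a proper analytic set, $e^{-\varphi}\in L^3_{\rm loc}$. Since $d\varphi\in L^{3/2}_{\rm loc}$, the chain rule applies to $e^{-\varphi}$ there. Property (iv), with $G$ a local frame, says that $\partial(e^{-\varphi}v)=0$, that is,
$$\partial v=\partial\varphi\wedge v . \tag{16}$$
Applying $\bar\partial$ gives $\Theta_h(L)\wedge v=0$ on this set. The same then holds for the absolutely continuous part.

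Thus, almost everywhere, $v$ is divisible by every $(1,0)$-covector which vanishes on the intersection of the three kernels. Under (d) there are $n-1$ independent such covectors on a set of positive measure. So $v=0$, a contradiction.

### Cases (c) and (a)

Let $\pi:X'\to B$ be the fibration and $d$ its relative dimension. Let $B^\circ$ be a non-empty Zariski open set over which $\pi$ is a submersion and the hypothesis on the fibres holds. Put $X^\circ=\pi^{-1}(B^\circ)$.

We take $\theta=\pi^*\omega_B$, with $\omega_B$ a Kähler form. Write $db=db_1\wedge\dots\wedge db_{n-d}$ in local coordinates on $B^\circ$. By (iii), each $\Psi_k$ is divisible by $db$. If $d\le1$, then $\Psi_1=0$. So let $d\ge2$. A compact surface is Kähler exactly when its first Betti number is even [1], so there are two possibilities.

**The fibres are non-Kähler surfaces.** Here $\Psi_k=0$ for $k\ge2$, and $\Psi_1=g\,db$ with $g$ a holomorphic section of $L$. Suppose $g\not\equiv0$. By (iii), $t$ is constant along the fibres, so a general fibre does not meet $Z'$.

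Apply (iv) with $G$ equal to $g$ times a local frame of $K_{X'}$. We obtain $\partial(|g|^2e^{-\varphi})\wedge db=0$. The function $|g|^2e^{-\varphi}$ is real, so it is a positive constant on almost every fibre.

Write $\Psi_0=db\wedge\psi$. On almost every fibre, the $(2,0)$-form $\psi/g$ is square integrable by (ii). It satisfies $\bar\partial(\psi/g)=\pm i\partial\omega$ off $\{g=0\}$, hence on the whole fibre. This contradicts Lemma E. So $\Psi_1=0$.

**The fibres $X_b$ are Kähler.** In this case we correct $\Psi_0$, in three steps.

*Step 1: a primitive of the torsion.* By the $\partial\bar\partial$-lemma we can solve $\partial\bar\partial\xi=\partial\omega$ on each fibre, with $\xi$ of type $(1,0)$. The Hodge numbers are constant, so Green's operators give solutions depending smoothly on $b$, locally on $B^\circ$. Using a partition of unity on $B^\circ$, we obtain a smooth $(1,0)$-form $\xi$ on $X^\circ$ which solves the equation on every fibre. Put
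$$\sigma=\partial\xi,\qquad\tilde\omega=\omega-\bar\partial\xi-\partial\bar\xi,\qquad\mathcal V(b)=\int_{X_b}\tilde\omega^d .$$
We claim that
$$\mathcal V\text{ is constant},\qquad(\partial\omega+\bar\partial\sigma)\wedge db=0\ \text{ on }X^\circ. \tag{17}$$

On $X_b$ the form $\tilde\omega$ is closed and cohomologous to $\omega+\sigma+\bar\sigma$. The $p$-th power of the latter form is positive on $p$-dimensional subvarieties, and this remains true after adding any positive multiple of a Kähler form. By Demailly–Păun [10], the Kähler cone is a connected component of the set of $(1,1)$-classes having positive volume on all subvarieties. So the class of $\tilde\omega|_{X_b}$ is Kähler, and $\mathcal V>0$.

Restrict the family to a disc in $B^\circ$, with coordinate $z$. Since $\partial\tilde\omega$ vanishes on the fibres,
$$\partial\tilde\omega=dz\wedge A+d\bar z\wedge\beta,$$
with $A$ of type $(1,1)$ and $\beta$ of type $(2,0)$. As $d\partial\tilde\omega=0$, both $A$ and $\beta$ are closed on the fibres. Integration along the fibres gives
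$$\mathcal V_z=d\int_{X_z}A\wedge\tilde\omega^{d-1},\qquad\mathcal V_{z\bar z}=d(d-1)\int_{X_z}(A\wedge\bar A-\beta\wedge\bar\beta)\wedge\tilde\omega^{d-2}.$$
By the Hodge index theorem, $\mathcal V\int A\wedge\bar A\wedge\tilde\omega^{d-2}\le|\int A\wedge\tilde\omega^{d-1}|^2$. Therefore
$$(\mathcal V^{1/d})_{z\bar z}\le-(d-1)\,\mathcal V^{1/d-1}\int_{X_z}\beta\wedge\bar\beta\wedge\tilde\omega^{d-2}\le0 .$$
So $-\mathcal V^{1/d}$ is a negative psh function on $B^\circ$. It extends to the compact manifold $B$, hence it is constant. It follows that $\beta$ vanishes on the fibres, for every disc. This means that $\partial\tilde\omega\wedge db=0$, and (17) is proved.

*Step 2: the estimate.* By (17) and $\delta\Psi=0$, we have $\bar\partial(e^{i\sigma}\wedge\Psi)=0$ on $X^\circ\setminus Z'$. In particular the component of top degree
$$G=\Psi_0+\sum_{k\ge1}\frac{(i\sigma)^k}{k!}\wedge\Psi_k$$
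is holomorphic there, and $|G|^2_h$ is locally integrable.

Let $\rho=\rho_1(\pi)\rho_2(t)$, where $\rho_1,\rho_2\ge0$ are test functions on $B^\circ$ and $\mathbb R$. By (iii), $\partial\rho\wedge\Psi_k=0$. So (iv), with $a=\rho\,\xi\wedge\sigma^{k-1}$, shows that $G-\Psi_0$ is orthogonal to $G$ for the weight $\rho h$. Hence $\int\rho|G|_h^2\le\int\rho|\Psi_0|_h^2$. Letting $\rho$ increase to $t^{-2}$, we obtain
$$\int t^{-2}|G|_h^2\le C_\alpha\|u\|^2 .$$
Thus $sG$ extends to a holomorphic section $U$ on $X$ with the required estimate.

*Step 3: the restriction to $Z$.* Some care is needed here, because $Z$ may lie over $B\setminus B^\circ$. The singular set of the saturated foliation defined by $\pi$ has codimension at least two. So a general point of each component of the strict transform of $Z$ has a neighbourhood on which $\mu$ is an isomorphism and the foliation is given by a submersion $(p_1,\dots,p_{n-d})$.

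There, for $k\ge1$, the form $\Psi_k$ is bounded and divisible by $dp_1\wedge\dots\wedge dp_{n-d}$. So $\sigma^k\wedge\Psi_k$ involves only the restriction of $\sigma^k$ to the local leaves. Almost every local leaf lies in some $X_b$ with $b\in B^\circ$.

Now $\mathcal V=\int_{X_b}(\omega+\sigma+\bar\sigma)^d$ is a combination, with positive coefficients, of the non-negative numbers $\int_{X_b}\sigma^k\wedge\bar\sigma^k\wedge\omega^{d-2k}$. By (17) these numbers are bounded independently of $b$. By Fubini's theorem, $G-\Psi_0$ is square integrable near our point, and so is $G-F/s$. Hence $G-F/s$ is holomorphic there, and $U|_Z=u\wedge ds$.

This proves (c). Case (a) follows by taking for $B$ a point.

### Case (b)

By (c) we may assume that $a(X)=0$. We may also assume that $u\not\equiv0$ on some component $Z_1$ of $Z$. Take $X'=X$ and $\theta=0$, and suppose that the holomorphic $1$-form $v=\Psi_1$ is not zero. We will show that $X$ then carries too many $\delta$-closed forms.

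*Step 1: the structure near $Z_1$.* By (16), $v$ defines a foliation. By (iii), $v$ is proportional to the smooth form $-s\,\partial t$, which equals $ds$ along $Z$. So the foliation is regular near $Z_1$, the surface $Z_1$ is a leaf, and $|s|$ is constant on the leaves.

Consider a small tube $\{|s|<r\}$ around $Z_1$, with a smooth retraction onto $Z_1$, one fibre of which is a holomorphic disc. Each leaf stays in a compact level set of $|s|$, so it covers $Z_1$. The holonomy acts on the disc by automorphisms fixing the origin, hence by rotations in the Riemann coordinate $w$.

The universal cover of the tube is therefore diffeomorphic to $\tilde Z_1\times\Delta$. The leaves are the level sets of the holomorphic function $w$, and the deck group multiplies $w$ by a unitary character $\rho$. Write
$$v=g\,w^{j-1}dw,\qquad j\ge1,\quad g|_{\tilde Z_1}\not\equiv0 .$$
The section $g$ of $L$ has character $\rho^{-j}$. As above, (iv) shows that $|g|^2e^{-\varphi}$ is locally a function of $w$. Near $\tilde Z_1$ we thus have
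$$\varphi=\log|g|^2+\beta(w), \tag{18}$$
with $\beta$ subharmonic. By (H3), $\beta(0)>-\infty$.

*Step 2: $Z_1$ is Kähler.* By (ii) and (18), the $(3,0)$-form $w\Psi_0/g$ is locally square integrable near $\tilde Z_1$. Its $\bar\partial$ equals $iw^j\partial\omega\wedge dw$ off $\{g=0\}$, hence everywhere. So this form is smooth. Write it as $dw\wedge\sigma_w$, where $\sigma_w$ is a smooth family of $2$-forms on $\tilde Z_1$. Then
$$d\sigma_w=iw^j\,\partial\omega|_{\tilde Z_1\times\{w\}},\qquad\gamma^*\sigma_{\rho(\gamma)w}=\rho(\gamma)^j\sigma_w$$
for every deck transformation $\gamma$. Apply $(\partial/\partial w)^j$ at $w=0$. We get an invariant $2$-form whose differential is $i\,j!\,\partial\omega|_{\tilde Z_1}$. By Lemma E, $Z_1$ is Kähler.

*Step 3: counting sections.* Let $N$ be the flat bundle on $Z_1$ whose sections are the functions with character $\rho$. By (18), $u/g$ is square integrable, so it is a non-zero holomorphic section of $K_{Z_1}+jN$.

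By Wang's theorem [20, Corollary 1.4], on a compact Kähler manifold the set of $P\in{\rm Pic}^\tau$ with $H^0(K+P)\ne0$ is a finite union of torsion translates of subtori. Hence there is $M\ge1$ such that
$$H^0(Z_1,K_{Z_1}+eN)\ne0\qquad\text{whenever }e\equiv j\pmod{jM}.$$

Take $p\equiv1\pmod M$, and let $q$ be a multiple of $jM$ with $0\le q\le(p-1)/\max\alpha$. The bundle $pL-qE$, with the induced metric, satisfies (H1)–(H3). Choose a non-zero section $u_q$ of $K_{Z_1}+(pj-q)N$. Then $g^p(s/w)^{-q}u_q$ is a section of $K_{Z_1}+pL-qE$, of finite norm by (18).

Extend this section by zero to the other components of $Z$, and apply Proposition D. After multiplication by $s^{q+1}$, we obtain a smooth $\delta$-closed form with values in $pL+E$ which vanishes to order exactly $q$ along $Z_1$. These forms are linearly independent, and their number tends to infinity with $p$.

On the other hand, $X$ has no non-constant meromorphic functions, so every vector bundle on $X$ satisfies $h^0\le{\rm rank}$. The space of our $\delta$-closed forms therefore has dimension at most
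$$h^0(K_X+pL+E)+h^0\big(\Omega^1_X\otimes(pL+E)\big)\le4 .$$
This contradiction shows that $\Psi_1=0$. Theorem 0.1 is proved. ∎

## §F Comments on sharpness

**The constant.** Let $\alpha$ be constant, $X=\mathbb P^1$, $Z=\{0\}$ and $E=L=\mathcal O(1)$. Let $\beta\ge\log^+|z|^2$ be a smooth subharmonic function, equal to $\log^+|z|^2$ outside a thin annulus. On $\mathbb C$ put $|s|^2=e^{-\alpha-\beta}|z|^2$ and $\varphi=\beta/\alpha$. Then (H1)–(H3) hold.

The only extension of $u=1$ is $U=dz$. As $\beta$ decreases to $\log^+|z|^2$, the integral in Theorem 0.1 tends to
$$2\pi\Big(\int_0^\infty\frac{dx}{(x+\alpha)^2}+\frac1{\alpha^2}\int_0^\infty e^{-x/\alpha}dx\Big)=\frac{4\pi}\alpha .$$
Products with tori or Kodaira surfaces give the same constant in higher dimension.

**The hypothesis on $X$.** Let $\pi:X\to\mathbb P^1$ be the twistor space of a flat real $4$-torus. Its fibres are complex $2$-tori, and $K_X=\pi^*\mathcal O(-4)$. Let $Z$ be a fibre, and let $E=L=\pi^*\mathcal O(1)$ carry a suitable multiple of the Fubini–Study metric. Then (H1)–(H3) hold with $\alpha=1$.

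The bundle $K_Z+L$ is trivial, but $K_X+Z+L=\pi^*\mathcal O(-2)$ has no sections. So no extension exists. For $n>3$, take the product with $\mathbb P^{n-3}$ and twist $L$ by $\mathcal O_{\mathbb P^{n-3}}(n-2)$. These manifolds are fibred in $2$-tori over projective manifolds, so they satisfy every requirement of (c) except the pluriclosed one.

## §G An open problem

We have not been able to settle the following question.

**Problem.** *Does the conclusion of Theorem 0.1 hold on every compact pluriclosed manifold?*

By the results above, a counterexample would have $n\ge4$ and $a(X)\le n-3$. It would also carry a non-zero holomorphic $L$-valued form $v$ of degree at most $n-2$, satisfying $\partial t\wedge v=0$ and (16).
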